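# One time-of-flight image determines a generic Abelian gauge field for interacting bosons in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-of-flight patterns of lattice bosons depend on the gauge of the artificial magnetic field, and have been proposed as a test of that gauge. We prove that, generically, a single pattern determines it. We consider the Bose-Hubbard model on a finite square lattice with odd sides and an arbitrary Peierls phase on every link. The repulsion, the trap, the atom number and the temperature $T>0$ are arbitrary. For all hopping strengths outside a discrete set, and for almost every gauge, at most one other gauge produces the same image. In an inversion-symmetric trap, that gauge is the inverted and time-reversed twin. No approximation to the many-body state is made, so the result covers the superfluid, crossover and Mott regimes. For almost every gauge with a $p\times q$ unit cell, we also show that $2pq+1$ Fourier harmonics of one image at weak hopping determine all $2pq$ phases, up to translation and the twin, with Lipschitz stability. At $T>0$ this holds in the thermodynamic limit.

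## I. Introduction

Ultra-cold atoms in optical lattices realize the Bose-Hubbard model and its superfluid to Mott insulator transition [1]. Laser-assisted tunneling adds complex phases to the hopping amplitudes, so that neutral atoms move as if in a strong magnetic field [2,3]. The lasers fix the phase on each link, and not only the flux through each plaquette. The gauge is therefore a property of the apparatus, which one would like to measure.

The standard probe is the time-of-flight (TOF) image, which records the momentum distribution. Polak and Zaleski [4] calculated such images for uniform, checkerboard and uniaxially staggered flux, using a quantum rotor approximation combined with the Bogolyubov method. They found that gauges with equal flux can give different images, and proposed the image as a verification of the gauge. Related calculations use mean-field and Bogolyubov theory [5,6], the random-phase approximation [7], and the strong-coupling expansion to third order [8,9]. All of them go from a chosen gauge to its image.

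Verification requires the converse, that no other gauge gives the same image. The closest work concerns a pure condensate, whose wave function Kosior and Sacha [10] reconstructed by phase retrieval (see also [11]). Uniqueness there rests on the generic irreducibility of polynomials in two variables [12,13]. That argument does not apply to an interacting gas at $T>0$, whose one-body density matrix has full rank. Methods for mixed states use additional data, such as quenches [14] or a second imaging plane [15]. Hamiltonian learning uses local expectation values [16] or dynamical structure factors [17]. To our knowledge, no uniqueness theorem has been available for one TOF image of an interacting gas.

Our goal is to prove such a theorem. Section II defines the model, and Sec. III collects exact properties of its correlation functions. Section IV contains the two reconstruction theorems and their limits, and Sec. V is a summary. Two rank calculations and a bound uniform in the volume are given in the Appendix.

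## II. Model Hamiltonian

On a square lattice $\Lambda$ with $E$ links we consider

$$
H(u)=-t\sum_{|r-s|=1}u_{rs}\,b_s^\dagger b_r+H_0,\qquad
H_0=\sum_r\Big[\frac U2 n_r(n_r-1)+(V_r-\mu)n_r\Big].\tag{1}
$$

The first sum runs over ordered pairs, $U>0$, and $V_r$ is the trap. The Peierls factors satisfy $u_{rs}=e^{iA_{rs}}=\bar u_{sr}$. A *gauge* $u$ is a point of the $E$-dimensional torus of link phases, and "almost every" refers to Lebesgue measure on this torus. All other parameters are taken as known.

Unless stated otherwise, the state is the Gibbs state at temperature $T=1/\beta>0$. It may be grand canonical, or canonical with $N\ge1$ atoms.

For site phases $|\chi_r|=1$, the transformed gauge is $u^\chi_{rs}=\bar\chi_r u_{rs}\chi_s$. We regard $u$ and $u^\chi$ as different gauges. The *twin* of $u$ is

$$
\tilde u_{rs}=u_{-s,-r}.\tag{2}
$$

It results from inversion followed by time reversal, so its flux pattern is inverted in space and reversed in sign.

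## III. Correlation functions

Let $\gamma_{rs}(u)=\langle b_r^\dagger b_s\rangle$. After ballistic expansion, the image is a known Wannier envelope multiplied by

$$
n(\mathbf k)=\sum_R C_R\,e^{-i\mathbf k\cdot R},\qquad C_R=\sum_r\gamma_{r,r+R}.\tag{3}
$$

Knowing the image is thus equivalent to knowing its *harmonics* $C_R$.

The change of variables $b_r\to\chi_rb_r$ gives

$$
\gamma_{rs}(u^\chi)=\bar\chi_r\,\gamma_{rs}(u)\,\chi_s.\tag{4}
$$

If $V_r=V_{-r}$, inversion and complex conjugation give $\gamma_{rs}(\tilde u)=\gamma_{-s,-r}(u)$. In that case $u$ and $\tilde u$ always have the same image.

On a finite lattice, $\gamma$ is real analytic in $(t,A)$ for all real $t$. In the canonical ensemble the traces are finite sums. In the grand canonical ensemble, the hopping is $O(N)$ while the repulsion grows as $N^2$, so the sum over $N$ converges locally uniformly for complex parameters.

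Expand $e^{-\beta H}$ in powers of $t$. Since $H_0$ conserves every $n_r$, a term contributes to $\gamma_{rs}$ only if its hops carry one atom from $r$ to $s$. With $\ell=|r-s|_1$, this gives

$$
\gamma_{rs}=t^\ell\sum_{P:\,r\to s}w(P)\,u(P)+O(t^{\ell+1}).\tag{5}
$$

Here $P$ runs over shortest paths, and $u(P)$ is the product of the Peierls factors along $P$. The weight $w(P)$ does not depend on $u$. It is strictly positive: all matrix elements in the expansion are non-negative, and moving an atom along $P$ in order gives a nonzero term.

For the grand canonical state without a trap, $w(P)$ is a cyclic convolution of $\ell+1$ identical single-site Green functions. It therefore depends only on $\ell$, and we write it as $w_\ell$. The limit $\beta\to\infty$ with $\mu=U(n-\frac12)$ gives Eq. (5) for the Mott ground state of filling $n$, with

$$
w_\ell=\int\frac{d\omega}{2\pi}\Big[\frac{n+1}{U/2-i\omega}+\frac{n}{U/2+i\omega}\Big]^{\ell+1}
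=\frac1{U^\ell}\sum_{j=1}^{\ell}\binom{\ell+1}{j}\binom{\ell-1}{j-1}(n+1)^jn^{\ell+1-j}.
$$

For $\ell\le3$ these coefficients agree with Refs. [8,9].

We need three general facts. The first is Mermin's argument [18], applied to the hopping.

**Lemma 1.** *Let $t\neq0$. If $\gamma_{rs}(u)=\gamma_{rs}(u')$ on all links, then $u=u'$.*

*Proof.* The relative entropies of the two Gibbs states satisfy

$$
S(\rho\|\rho')+S(\rho'\|\rho)=\beta\,\mathrm{tr}[(\rho-\rho')(H'-H)].
$$

The right side involves only link correlations, so it vanishes. Hence $\rho=\rho'$ and $H'-H$ is a multiple of the identity. Its off-diagonal elements then give $u=u'$. ∎

The second is the standard leading-monomial test for Jacobians. Give each oriented link a real weight $W_{rs}=-W_{sr}$. Call a path *dominant* in a path sum if its total weight exceeds that of every other path in the sum. We identify paths with their incidence vectors in $\mathbb R^E$.

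**Lemma 2.** *Let $f_j=\sum_Pw_j(P)u(P)$ be finite sums with positive coefficients and dominant paths $P_j$. If the $P_j$ span a space of dimension $d$, then some $d\times d$ minor of $\partial f_j/\partial A_e$ is not identically zero.*

*Proof.* Continue to $u_e=e^{\lambda W_e}$ and divide row $j$ by $iw_j(P_j)u(P_j)$. As $\lambda\to\infty$, the row tends to $P_j$. Some minor is therefore a nonzero Laurent polynomial, which cannot vanish on the whole torus $|u_e|=1$. ∎

The third says that, generically, a coincidence of images extends to a neighborhood.

**Lemma 3.** *Let $\Phi$ be a real-analytic map from an $E$-dimensional torus to $\mathbb R^M$. Suppose $d\Phi$ is injective on an open set $\mathcal O$ of full measure. Then almost every $u$ has the following property. Whenever $\Phi(u')=\Phi(u)$, we have $u'\in\mathcal O$, and there is a local analytic diffeomorphism $\sigma$ with $\sigma(u)=u'$ and $\Phi\circ\sigma=\Phi$.*

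*Proof.* Let $Z$ be the complement of $\mathcal O$. Since $\Phi$ is Lipschitz, $\Phi(Z)$ has zero $E$-dimensional Hausdorff measure. On $\mathcal O$ the map is locally bi-Lipschitz, so $\Phi^{-1}(\Phi(Z))$ is a null set. We discard it.

Cover $\mathcal O$ by countably many open sets $O_j$ on which $\Phi$ is an analytic embedding. Choose them so small that $\Phi(O_j)$ is the zero set of an analytic map $F_j$ on an open set $N_j\subset\mathbb R^M$. On each component of $\Phi^{-1}(N_j)$, the map $F_j\circ\Phi$ vanishes either identically or on a null set. We discard these null sets too.

If $u$ remains and $u'\in O_j$ has the same image, then $F_j\circ\Phi$ vanishes near $u$. Take $\sigma=(\Phi|_{O_j})^{-1}\circ\Phi$. Its differential is invertible by the chain rule. ∎

We also use an elementary observation:

(∗) A Laurent polynomial of modulus one on an open subset of a torus is a constant times a monomial.

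Indeed, $f(z)\bar f(1/z)=1$ then holds identically, so $f$ is a unit of the Laurent ring.

## IV. Gauges of the synthetic magnetic field from a single image

### A. Arbitrary gauge geometry

Let $\Lambda=\{-a,\dots,a\}\times\{-b,\dots,b\}$ with $a,b\ge2$ and open boundaries. All link phases are unknown.

**Theorem 1.** *Fix $U>0$, $T>0$, any trap $V$, and either $\mu$ or $N\ge1$. There is an exceptional set of hopping strengths with finitely many points in every bounded interval. For every other $t>0$ and almost every gauge $u$, the following hold.*

*(a) If any gauge $u'$ has the same image as $u$, then either $u'=u$, or $\gamma_{rs}(u')=\gamma_{-s,-r}(u)$ for all $r\ne s$. At most one gauge has the second property.*

*(b) If $V_r=V_{-r}$, the gauges with the same image as $u$ are exactly $u$ and $\tilde u$.*

The proof exploits the central site. The long harmonics do not involve it, yet they fix the gauge locally except for the phase of that site. Rotating this phase then isolates one row of $\gamma$ in the short harmonics. Gauge covariance extends the information from that row to the whole matrix.

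*Proof.* Call $R\neq0$ *short* if $R\in\Lambda$ and *long* otherwise. Let $u^\zeta$ denote $u^\chi$ with $\chi_0=\zeta$ and $\chi_r=1$ elsewhere. By Eq. (4), the long harmonics of $u^\zeta$ do not depend on $\zeta$. The short ones are

$$
C_R(u^\zeta)=D_R(u)+\bar\zeta\,\gamma_{0,R}(u)+\zeta\,\gamma_{-R,0}(u),\tag{6}
$$

where $D_R$ collects the terms that avoid the center. Write $\Gamma(u)=(\gamma_{0r}(u))_{r\neq0}$ for the central row of $\gamma$.

*Step 1: regular gauges.* Let $\mathcal O$ be the open set of gauges at which

1. the long harmonics have Jacobian rank $E-1$, the largest possible value;
2. $\Gamma$ has Jacobian rank $E$;
3. $|\gamma_{0,R_0}|\ne|\gamma_{-R_0,0}|$ for $R_0=(1,1)$.

Each condition follows from the non-vanishing of an analytic function of $(t,A)$. None of these functions vanishes identically, as the leading terms in Eq. (5) show. For conditions 1 and 2 this is proved in Appendices 1 and 2 by means of Lemma 2. For condition 3, the two leading moduli are non-constant functions of the fluxes through two different plaquettes.

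For each function, choose an $A$ at which its leading coefficient in $t$ is nonzero. At this $A$, its zeros in $t$ are isolated. These zeros form the exceptional set. For every other $t$, none of the three functions vanishes identically in $A$, so $\mathcal O$ has full measure.

Let $\Phi$ be the collection of all harmonics. On $\mathcal O$, the kernel of the Jacobian of the long harmonics is the $\zeta$ direction. By Eq. (6) and condition 3, $C_{R_0}$ has nonzero derivative in that direction. Hence $d\Phi$ is injective on $\mathcal O$.

By Lemma 3, for almost every $u$, any $u'$ with the same image equals $\sigma(u)$ for a local diffeomorphism $\sigma$ that preserves the image. We restrict $\sigma$ to a small connected neighborhood $\Omega$ of $u$, with $\Omega$ and $\sigma(\Omega)$ inside $\mathcal O$.

*Step 2: the central row.* Take $g\in\Omega$ and put $g'=\sigma(g)$. For $\zeta$ near 1, the long harmonics of $\sigma(g^\zeta)$ equal those of $g'$. By condition 1 and the constant rank theorem, their level set through $g'$ is locally the curve $\zeta'\mapsto g'^{\,\zeta'}$. Thus $\sigma(g^\zeta)=g'^{\,\zeta'}$, where $\zeta'(\zeta)$ is non-constant and $\zeta'(1)=1$.

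Equality of the short harmonics now reads

$$
D_R+\bar\zeta\gamma_{0,R}+\zeta\gamma_{-R,0}
=D'_R+\bar\zeta'\gamma'_{0,R}+\zeta'\gamma'_{-R,0},\tag{7}
$$

with primes referring to $g'$. For $R=R_0$, condition 3 makes the right side an invertible real-affine function of $\zeta'$. Hence $\zeta'=c_0+c_1\zeta+c_2\bar\zeta$, and (∗) gives $\zeta'=\zeta$ or $\zeta'=\bar\zeta$. By continuity of $d\sigma$, the same alternative holds throughout $\Omega$.

Comparing coefficients in Eq. (7), we obtain one of two identities, valid for all $g\in\Omega$ and all $r\ne0$:

$$
\gamma_{0r}(\sigma(g))=\gamma_{0r}(g)\qquad\text{or}\qquad
\gamma_{0r}(\sigma(g))=\gamma_{-r,0}(g).\tag{8}
$$

*Step 3: the whole matrix.* Suppose the first identity holds, and let all $\chi_r$ be near 1. Equations (4) and (8) give

$$
\Gamma(\sigma(u^\chi))=\Gamma(u^\chi)=\Gamma(u'^{\,\chi}).
$$

By condition 2, $\Gamma$ is injective near $u'$, so $\sigma(u^\chi)=u'^{\,\chi}$. The gauges $u^\chi$ and $u'^{\,\chi}$ therefore have the same image for all such $\chi$:

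$$
\sum_r\big[\gamma_{r,r+R}(u')-\gamma_{r,r+R}(u)\big]\bar\chi_r\chi_{r+R}=0.\tag{9}
$$

For $R\ne0$, the monomials $\bar\chi_r\chi_{r+R}$ are linearly independent. Hence $\gamma_{rs}(u')=\gamma_{rs}(u)$ for all $r\neq s$.

Suppose instead that the second identity holds, and put $\tilde\chi_r=\bar\chi_{-r}$. Then

$$
\gamma_{0r}(\sigma(u^\chi))=\bar\chi_{-r}\chi_0\,\gamma_{-r,0}(u)=\gamma_{0r}(u'^{\,\tilde\chi}),
$$

so $\sigma(u^\chi)=u'^{\,\tilde\chi}$. After relabeling $r\to-r-R$ in $C_R(u'^{\,\tilde\chi})$, we obtain Eq. (9) with $\gamma_{-r-R,-r}(u')$ in place of $\gamma_{r,r+R}(u')$. Hence $\gamma_{rs}(u')=\gamma_{-s,-r}(u)$ for all $r\neq s$.

*Step 4: the gauge.* In the first case, Lemma 1 gives $u'=u$. In the second, the link correlations of $u'$ are prescribed, so Lemma 1 allows at most one $u'$. For a symmetric trap, $\tilde u$ has these correlations, and so $u'=\tilde u$. ∎

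The expansion in $t$ was used only to show that three analytic functions are not identically zero. The conclusion itself is not restricted to weak hopping.

For a symmetric trap, one image therefore fixes every link phase, every flux and the one-body density matrix, up to the twin. It fixes the single-particle spectrum without ambiguity. The solutions are regular points of $\Phi$, so by compactness the distance from a trial gauge to the nearest solution is bounded by a constant times the discrepancy in the harmonics.

### B. Periodic gauges

Periodic gauges form a null set in Theorem 1 and need a separate argument. Let $V=0$, and let $u$ have periods $p,q\ge2$ along $x$ and $y$. "Almost every" now refers to the $2pq$ phases in one cell. The lattice is a torus made of whole cells, with sides longer than $2pq+2$. The state is the grand canonical Gibbs state, or the ground state at integer filling $n\ge1$.

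Translations and the twin generate a finite group $G$ that preserves the image. We use only the harmonics in

$$
S=\{(m,0),\,(0,m):1\le m\le pq\}\cup\{(1,1)\},
$$

normalized as $\Psi^t_R=pq\,C_R/(|\Lambda|\,w_\ell t^\ell)$ with $\ell=|R|_1$.

**Theorem 2.** *For almost every periodic gauge $u$ there are $t_0,K>0$ such that, for $0<t<t_0$ and every gauge $u'$ with the same periods,*

$$
\operatorname{dist}(u',Gu)\le K\max_{R\in S}\big|\Psi^t_R(u')-\Psi^t_R(u)\big|.\tag{10}
$$

*For $T>0$, the constants are independent of the lattice size, and Eq. (10) holds in the thermodynamic limit.*

*Proof.* By Eq. (5), $\Psi^t\to\Psi^0$ as $t\to0$. Here $\Psi^0_R$ is the sum of $u(P)$ over shortest paths of displacement $R$ that start in one cell. We first show that $\Psi^0$ generically determines the orbit $Gu$.

*Step 1: rows and columns separate.* Let $h_y(x)$ be the factor on the link $(x,y)\to(x+1,y)$. For one row $h$, define

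$$
\eta(h)=\prod_{x}h(x),\qquad c_k(h)=\sum_xh(x)h(x+1)\cdots h(x+k-1),\qquad c_0=p,
$$

with $x$ taken modulo $p$. For $0\le k<p$,

$$
\Psi^0_{(jp+k,0)}=\sum_{y=0}^{q-1}\eta(h_y)^j\,c_k(h_y).\tag{11}
$$

The terms with $k=0$ and $j=1,\dots,q$ give the multiset of row holonomies $\eta(h_y)$, by Newton's identities. If these are distinct, the terms with $j=0,\dots,q-1$ form a Vandermonde system for each $k\ge1$. Thus we recover $(c_1,\dots,c_{p-1},\eta)$ for every row, up to the order of the rows. The recovery is locally analytic.

The map $h\mapsto(c_1,\dots,c_{p-1},\eta)$ generically has rank $p$. To see this, use Lemma 2 with link weights strictly decreasing in $x=0,\dots,p-1$. The dominant monomials $h(0)\cdots h(k-1)$, $k=1,\dots,p$, then have independent exponents. The same statements hold for the columns.

Let $\mathcal O$ be the set where the row holonomies are distinct, the column holonomies are distinct, and all row and column maps have full rank. It is open and has full measure, and $d\Psi^0$ is injective on it.

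By Lemma 3, for almost every $u$, any $u'$ with $\Psi^0(u')=\Psi^0(u)$ lies in $\mathcal O$ and extends to a local diffeomorphism $\sigma$. By the above, each row of $\sigma(u)$ is a locally invertible function of one row of $u$ alone, and likewise for columns. The matching of rows and columns defines a bijection $z\mapsto z'$ of the sites of the cell.

*Step 2: the diagonal harmonic.* At a site $z$, let $h_-,v_-$ be the factors on the links entering from the left and from below. Let $h_+,v_+$ be those on the links leaving to the right and upward. Then

$$
\Psi^0_{(1,1)}=\sum_z(h_-v_++h_+v_-).
$$

Take one derivative with respect to the row of $z$ and one with respect to its column. Only the term at $z$ survives for $u$, and only the term at $z'$ survives for $\sigma(u)$:

$$
dh_-\otimes dv_++dh_+\otimes dv_-=dh'_-\otimes dv'_++dh'_+\otimes dv'_-.\tag{12}
$$

Since $p,q\ge2$, the forms $dv'_\pm$ are linearly independent. Fixing the column variables, we see that $dh'_\pm$ are constant linear combinations of $dh_\pm$. So $h'_\pm$ are affine in $h_\pm$, and by (∗) each is a constant multiple of $h_+$ or of $h_-$. The same holds for $v'_\pm$.

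As $\sigma$ is a local diffeomorphism, it therefore permutes the link variables up to constant factors. These factors equal 1, because $\Psi^0_{(1,0)}=\sum h$ and $\Psi^0_{(0,1)}=\sum v$ are preserved. Equation (12) leaves two possibilities at each site:

$$
(h'_\pm,v'_\pm)=(h_\pm,v_\pm)\qquad\text{or}\qquad(h'_\pm,v'_\pm)=(h_\mp,v_\mp).
$$

Suppose the first holds at $z$, and let $e$ be a positive unit vector. The variable on $z\to z+e$ sits on the primed link $z'\to z'+e$. That link must also touch $(z+e)'\ne z'$. Thus $(z+e)'=z'+e$, the link is incoming there, and the first possibility holds at $z+e$ too.

By connectedness, one possibility holds at all sites. The first gives $z'=z+c$, a translation. The second gives $z'=c-z$, a translated twin. Hence $u'\in Gu$.

*Step 3: finite hopping.* The map $\Psi^0$ is an immersion at the points of $Gu$, and takes the value $\Psi^0(u)$ nowhere else. By compactness there is $\kappa>0$ such that, in the maximum norm,

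$$
\|\Psi^0(u')-\Psi^0(u)\|\ge\kappa\operatorname{dist}(u',Gu)\quad\text{for all }u'.
$$

The remainder $\Psi^t-\Psi^0$ is $G$-invariant. By analyticity, its Lipschitz constant is at most $Bt$ for small $t$. Equation (10) follows with $K=2/\kappa$ once $Bt_0\le\kappa/2$. Appendix 3 shows that, for $T>0$, this bound on the remainder is uniform in the lattice size. ∎

### C. Limits of the reconstruction

*A condensate alone is not enough.* Let $\psi$ be a nowhere vanishing ground state of the ideal gas, or a Gross-Pitaevskii minimizer, for the gauge $u$. Put $\chi_r=\psi_r/\bar\psi_r$. The gauge $(\bar u)^\chi$ then has the same condensate, $\chi\bar\psi=\psi$, although every flux is reversed in place. Generically this gauge is neither $u$ nor $\tilde u$. The uniqueness in Theorem 1 therefore depends on the atoms outside the condensate.

*Exceptional gauges exist.* On the torus, take $u=1^\chi$ with $\chi$ equal to $1,\zeta,1,-\zeta$ at $(0,0),(1,0),(0,1),(1,1)$, repeated periodically. The zero-field $\gamma$ is translation invariant, so $C_R$ is proportional to the autocorrelation of $\chi$. This vanishes unless both components of $R$ are even, and is then independent of $\zeta$. A whole circle of gauges thus shares one image at every $t$ and $T$. The words "almost every" cannot be removed from Theorem 2.

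*What is not proved.* The theorems do not decide individual highly symmetric gauges, such as the ideal ones of Ref. [4]. They do apply with probability one when the link phases carry arbitrarily small random errors with a joint density. Theorem 1 uses odd side lengths and $T>0$. The stability constants are not explicit, and we make no claim about the number of experimental shots or the cost of the inversion.

## V. Summary

We have proved that one TOF image of the Bose-Hubbard model determines almost every Abelian gauge field, up to a single twin. This holds on finite lattices with odd sides, for any trap and positive temperature, and for all hopping strengths outside a discrete set. For generic periodic gauges at weak hopping, $2pq+1$ harmonics determine the $2pq$ link phases stably, up to translation and the twin. The verification of the gauge proposed in Ref. [4] thereby becomes a generic uniqueness theorem for the exact interacting model, in which no candidate gauge has to be assumed in advance.

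## Appendix

### 1. Rank of the long harmonics

We construct link weights for which the dominant paths of the long harmonics span a space of dimension $E-1$.

Call the $a$ plaquettes in $[-a,0]\times[-1,0]$ the *strip*. Choose weights $W^0$ whose counterclockwise circulation is $+\frac12$ around each strip plaquette and $-1$ around every other plaquette. Add the lattice gradient of

$$
\omega(x,y)=-\Theta^2(x^2+y^2)-\Theta xy,
$$

with $\Theta$ large. For a path of displacement $R=(m,n)$ starting at $(x,y)$, the gradient contributes

$$
-(2\Theta^2m+\Theta n)\,x-(2\Theta^2n+\Theta m)\,y+\text{const}(R).
$$

A maximal path therefore starts at a corner of $\Lambda$. This corner is SW if $m,n\ge0$, NE if $m,n\le0$, NW if $m>0>n$, and SE if $m<0<n$. The choice among paths from that corner is made by $W^0$.

Consider the following *hooks*, all of which have long displacement.

| Start | Hook | Endpoints $(x,y)$ |
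|---|---|---|
| SW | up, then right | $y>0$ |
| NE | down, then left | $y<0$; or $y=0$, $x<0$ |
| NW | right, then down | $x>0$, $y<b$; or $x=0$, $y<0$ |
| SE | left, then up | $x<0$, $y>-b$; or $x=0$, $y>0$ |

Any other shortest path with the same ends encloses a staircase region with the hook. Its weight minus that of the hook is the total circulation of the region. If the region contains a plaquette, it contains all plaquettes between that one and the two legs of the hook.

For the SW and NW hooks, each strip plaquette in the region is accompanied by the plaquette above it. For the SE hooks it is accompanied by the plaquette below, which exists because $b\ge2$. For the NE hooks, any strip plaquette brings the $a$ plaquettes to the right of the strip. In every case the total is negative, so all these hooks are dominant.

We also use the paths from SW to $(x,0)$ with $x>0$. Here the strip begins the top row of the enclosing rectangle, and the region of largest circulation is exactly the strip. The dominant path is the *detour* that goes up to $y=-1$, right to $x=0$, up to the center, and then right.

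Let $\alpha$ be a real link function whose sum vanishes along all these hooks and detours. Orient the links to the right and upward, and subtract the sums for adjacent endpoints.

1. The SW hooks give $\alpha=0$ on all horizontal links with $y>0$. The NE hooks give the same for $y<0$.
2. The top and bottom rows now vanish. The NW hooks give $\alpha=0$ on all vertical links with $x>0$, and the SE hooks on those with $x<0$.
3. Write $\alpha_N,\alpha_S,\alpha_E,\alpha_W$ for the four links at the center. The NW and SE hooks ending on $x=0$ show that the other links of this column vanish, and that $\alpha_S+\alpha_N=0$.
4. The detours show that the links of the middle row to the right of $x=1$ vanish, and that $\alpha_S+\alpha_E=0$.
5. The NE hooks ending on $y=0$ show that the links of this row to the left of $x=-1$ vanish, and that $\alpha_W+\alpha_E=0$.

Only a one-dimensional space remains, namely the gauge transformations at the center. The dominant paths therefore span dimension $E-1$.

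Lemma 2 gives a nonzero minor of this size for the leading terms of the long harmonics. By Eq. (5), it is the leading coefficient in $t$ of the corresponding exact minor. This establishes condition 1 for a nonzero analytic function, as required in Sec. IV A.

### 2. Rank of the central row

Take circulation $-1$ around every plaquette. For each $r$ off the axes, one of the two hooks joining $0$ and $r$ is dominant in $\gamma_{0r}$. The other, traversed backward, is dominant in $\gamma_{r0}=\bar\gamma_{0r}$. For $r$ on an axis there is only one path.

A link function with zero sum on all these paths vanishes on both axes, and then on every row and column. The paths therefore span $\mathbb R^E$. Lemma 2 and Eq. (5) give the nonzero minor required for condition 2.

### 3. Uniformity in the volume

Fix $T>0$, and add the sources $-\sum_{R\in S}\epsilon_R\sum_rb_r^\dagger b_{r+R}$ to $H$. Treat each hopping or source term as a bond with its own complex coefficient $z_j$. The number of bonds at a site is bounded.

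For a set $X$ of bonds, let $Z_X$ be the partition function with only these bonds present, divided by that of $H_0$. In each number sector we use $|\mathrm{tr}\,e^{Y}|\le\mathrm{tr}\,e^{(Y+Y^\dagger)/2}$. For $|z_j|\le1$, the Hermitian part of the bond terms is bounded below by $-c\sum_rn_r$, summed over the sites touched by $X$. Since $U>0$, it follows that $|Z_X|\le M^{|X|}$ with $M\ge1$ independent of $\Lambda$.

The normalized partition function equals $\sum_X\xi(X)$, where

$$
\xi(X)=\sum_{X'\subset X}(-1)^{|X\setminus X'|}Z_{X'}.
$$

The weight $\xi(X)$ factorizes over connected components, and vanishes if any of its coefficients is zero. The Schwarz lemma therefore gives

$$
|\xi(X)|\le\big(2M\max_j|z_j|\big)^{|X|}.
$$

We now use the Kotecký-Preiss criterion [19]. On a graph of bounded degree, if $|\xi(X)|\le\delta^{|X|}$ with $\delta$ below a constant depending only on the degree, the cluster expansion of $\ln Z$ converges absolutely and uniformly per site.

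Hence $|\Lambda|^{-1}\ln Z$ is analytic and bounded for small complex $t$, $\epsilon_R$ and $\operatorname{Im}A$, uniformly in $\Lambda$. It also converges in the thermodynamic limit. Its derivative with respect to $\epsilon_R$ at $\epsilon=0$ is $\beta C_R/|\Lambda|$. Cauchy estimates then give the size-independent Lipschitz bound on $\Psi^t-\Psi^0$ used in Theorem 2.
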